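\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P^{n}}
\newcommand{\Lm}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{A short proof of the existence of two non-contractible closed geodesics on bumpy Finsler $\mathbb{R}P^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it In this paper, we give a short proof of the theorem of Liu and Xiao that a bumpy irreversible Finsler metric on $\RP$, $n\geq2$, carries at least two distinct non-contractible closed geodesics. The proof starts from Bott's iteration formula and treats all dimensions at once. Its main point is that a certain integer-translated step function never vanishes but has mean value zero, and therefore must jump. This replaces the theory of effective difference numbers on which the earlier proofs depend.}
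\end{abstract}

\section{Introduction}

This paper deals with non-contractible closed geodesics of a bumpy Finsler metric on the real projective space $\RP$, and its purpose is to prove in a simple way that there are at least two of them. Three ingredients are used. The first is the periodicity of the equivariant Betti numbers of the non-contractible loop space. The second is Bott's formula, which writes the index of an $m$-th iterate as a linear function of $m$ plus a sum of sawtooth functions. The third is the fact that the sawtooth function has mean value zero, which we combine with Kronecker's theorem.

Let $(M,F)$ be a compact Finsler manifold and $\Lm M$ the Hilbert manifold of $H^1$-loops $\gamma:S^1=\R/\Z\to M$. The group $S^1$ acts on $\Lm M$ by shifting the parameter. The closed geodesics are the non-constant critical points of the invariant functional
\[
E(\gamma)=\frac12\int_0^1F(\gamma,\dot\gamma)^2\,dt .
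\]
The iterates of a closed geodesic $c$ are $c^m(t)=c(mt)$, $m\in\N$, and $c$ is {\it prime} if it is not of the form $d^m$ with $m\ge2$. Two prime closed geodesics are {\it distinct} if they lie on different $S^1$-orbits. When $F$ is reversible, one also identifies $c$ with $c^{-1}(t)=c(-t)$. We write $i(c)$ for the Morse index, $\hat i(c)=\lim_{m\to\infty}i(c^m)/m$ for the mean index, and $P_c$ for the linearized Poincar\'e map. The metric is {\it bumpy} if no $P_c$ has the eigenvalue $1$. Since $P_{c^m}=P_c^m$, no eigenvalue of $P_c$ is then a root of unity.

In 1973, Katok \cite{Kat} found irreversible Finsler metrics on spheres with only finitely many prime closed geodesics. A second closed geodesic was obtained by Bangert and Long \cite{BL} on every Finsler $S^2$, by Duan and Long \cite{DL} and Rademacher \cite{Rad2010} on bumpy Finsler $S^n$, and by Duan, Long and Wang \cite{DLW} on all compact simply connected bumpy Finsler manifolds.

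For non-contractible closed geodesics, Xiao and Long \cite{XL} carried Rademacher's resonance identity \cite{Rad1989} over to odd-dimensional real projective spaces in 2015. Two such geodesics for a bumpy irreversible metric were then found by Duan, Long and Xiao \cite{DLX} on $\R P^3$ and by Taimanov \cite{Tai} on $\R P^2$. The general case is the main theorem of Liu and Xiao \cite{LX}, and it is the result that we reprove here.

\begin{theorem}[Theorem 1.2 of \cite{LX}]\label{main}
Let $n\ge2$ and let $F$ be a bumpy irreversible Finsler metric on $\RP$. Then $(\RP,F)$ carries at least two distinct non-contractible prime closed geodesics.
\end{theorem}

This theorem was extended to compact space forms by Liu, Long and Xiao \cite{LLX} in 2018, and to compact manifolds with fundamental group $\Z_2$ by Duan, Liu and Wang \cite{DLiW} in 2026. Both papers follow the scheme of \cite{LX}. One establishes a resonance identity, and obtains a system of irrational numbers from Long's normal forms and precise iteration formulae. One then proves by a combinatorial reduction that the ``effective difference number'' of a system of rank one is positive (Theorem 4.1 of \cite{LX}). Finally, systems of rank one and of higher rank are treated in turn.

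\begin{remark}
We keep the closing idea of Section 5 of \cite{LX}. There Kronecker's theorem is used to approach a rational discontinuity of the index formula from its two sides, and the indices of the neighbouring iterates are compared. The new point is the way this discontinuity is found. The single integral (\ref{mean}) replaces the theory of effective difference numbers and the case analysis attached to it, and the rank plays no role. Moreover, we work directly with Bott's function, as in \cite{Rad2010} and \cite{Tai}, so we need neither normal forms nor separate formulae for non-orientable geodesics. The general resonance identity of \cite{LX} is neither used nor reproved, since for one bumpy geodesic a direct count gives the mean index.
\end{remark}

As in \cite{LX}, one may add the reversible case, which is due to \cite{DLX} and \cite{Tai}. We include its short proof.

\begin{corollary}\label{cor}
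The conclusion of Theorem \ref{main} holds for all bumpy Finsler metrics on $\RP$, $n\ge 2$, whether reversible or not.
\end{corollary}

Section 2 recalls the Morse theory of the non-contractible loop space. In Section 3 we rewrite Bott's formula and compute the mean index. Section 4 contains the key lemma on irrational numbers, and Section 5 completes the proofs.

As to notation, $\N=\{1,2,\dots\}$, and $[a]$ and $\{a\}=a-[a]$ are the integer and fractional parts of $a\in\R$. All homology groups have rational coefficients.

\section{Morse theory of non-contractible closed geodesics on $(\RP,F)$}

From now on $M=\RP$ with $n\ge2$, and $F$ is bumpy. Let $g$ be the generator of $\pi_1(M)=\Z_2$, let $\Lm_gM$ be the component of non-contractible loops, and put
\[
\Lm_g^a=\{\gamma\in\Lm_gM\mid E(\gamma)\le a\},\qquad \beta_q=\dim H_q^{S^1}(\Lm_gM).
\]
The critical points in $\Lm_gM$ are exactly the odd iterates of the non-contractible prime closed geodesics. There is at least one, because $E$ attains its minimum on $\Lm_gM$. Their isotropy groups have odd order, and so preserve the orientation of the negative space of the index form. The standard description of a critical level therefore reads as follows.

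\begin{lemma}[cf. Section 6 of \cite{Rad1992} and Section 3 of \cite{BL}]\label{local}
Each $\Lm_g^a$ contains only finitely many critical orbits. If $a<a'$ are regular values with exactly one critical value $\kappa$ between them, then $\dim H^{S^1}_q(\Lm_g^{a'},\Lm_g^a)$ is the number of critical orbits in $\Lm_gM$ of energy $\kappa$ and index $q$.
\end{lemma}

This gives the usual lacunary principle.

\begin{lemma}\label{lacunary}
If the indices of all critical orbits in $\Lm_gM$ have the same parity, then for every $q$ the number of these orbits of index $q$ equals $\beta_q$.
\end{lemma}

\begin{proof}
Start from $\Lm_g^0=\emptyset$ and pass the critical values one at a time. By induction, the equivariant homology of each regular sublevel set is concentrated in degrees of the given parity, and all connecting homomorphisms vanish. So the inclusions are injective in homology, and the dimensions in Lemma \ref{local} add up. Now take the direct limit.
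\end{proof}

The Betti numbers were computed by Taimanov. Put
\[
N=\frac{n-1}{2}\quad\text{for odd } n,\qquad N=n-1\quad\text{for even } n .
\]

\begin{lemma}[cf. Theorem 3 of \cite{Tai}]\label{betti}
We have
\begin{equation}\label{series}
\sum_{q\ge0}\beta_qt^q=\frac{1+t^2+\dots+t^{2N}}{1-t^{2N}} .
\end{equation}
In particular $\beta_0=1$, $\ \beta_1+\dots+\beta_{2N}=N+1$, and $\beta_{q+2N}=\beta_q$ for all $q\ge1$.
\end{lemma}

\begin{proof}
For completeness we read this off from the round metric. Its critical set in $\Lm_gM$ consists of the manifolds $B_m$ of $m$-fold projective lines, $m$ odd, which are non-degenerate of index $(m-1)(n-1)$ (cf. \cite{Zil}). The quotient $B_m/S^1$ is the Grassmannian $G$ of oriented planes in $\R^{n+1}$, that is, the complex quadric of dimension $n-1$. It is simply connected, and its Poincar\'e polynomial $P_G(t)$ is $1+t^2+\dots+t^{2n-2}$, with an extra term $t^{n-1}$ when $n$ is odd.

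The homotopy quotient of $B_m$ fibres over $G$ with fibre $B\Z_m$. Thus it has the rational homology of $G$ and a fundamental group of odd order, so that the negative bundle over it is orientable. Hence $B_m$ contributes $t^{(m-1)(n-1)}P_G(t)$. All degrees are even, so the contributions add up to $P_G(t)/(1-t^{2n-2})$, which is (\ref{series}).
\end{proof}

\section{Index iteration for closed geodesics}

\subsection{Bott's formula and sawtooth functions}

We use Bott's theorem \cite{Bott} in the following form (for Finsler metrics, cf. Section 3 of \cite{Rad2010} and Section 5 of \cite{Tai}). {\it For every closed geodesic $c$ there is an integer-valued function $I$ on the unit circle, locally constant off the spectrum of $P_c$, such that $I(\bar z)=I(z)$ and}
\begin{equation}\label{bott}
i(c^m)=\sum_{z^m=1}I(z),\qquad\forall\, m\in\N .
\end{equation}
Here $I(z)$ is the index of the Hermitian index form on complex normal fields along $c$ satisfying $X(t+1)=zX(t)$. No orientability of $c$ is required.

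For $x=(x_1,\dots,x_k)\in\R^k$ define
\begin{equation}\label{Phi}
\Phi(x)=\sum_{j=1}^k\bigl(1-2\{x_j\}\bigr)=k-2\sum_{j=1}^kx_j+2\sum_{j=1}^k[x_j].
\end{equation}
This function is $\Z^k$-periodic and satisfies $|\Phi|\le k$.

\begin{lemma}\label{saw}
Let $c$ be a closed geodesic of a bumpy metric. There are integers $b$ and $k\ge0$ and a vector $\theta=(\theta_1,\dots,\theta_k)$ of irrational numbers such that $\hat i(c)=b+2\sum_j\theta_j$ and
\begin{equation}\label{index}
i(c^m)=bm+\sum_{j=1}^k\bigl(2[m\theta_j]+1\bigr)=m\,\hat i(c)+\Phi(m\theta),\qquad\forall\, m\in\N .
\end{equation}
In particular, the indices of the odd iterates of $c$ all have the same parity.
\end{lemma}

\begin{proof}
The function $t\mapsto I(e^{2\pi\sqrt{-1}\,t})$ on $[-\frac12,\frac12]$ is even, and locally constant off a finite set of irrational points. Off this set it can therefore be written as
\[
b+\sum_{j=1}^k\varepsilon_j\mathbf 1_{(-a_j,a_j)}(t),
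\]
where $b=I(-1)$, $\varepsilon_j=\pm1$, and the $a_j\in(0,\frac12)$ are irrational and may be repeated. The interval $(-a_j,a_j)$ contains $2[ma_j]+1$ points of $\frac1m\Z$. Put $\theta_j=\varepsilon_ja_j$. Since $ma_j\notin\Z$, we have $\varepsilon_j(2[ma_j]+1)=2[m\theta_j]+1$, and (\ref{bott}) gives the first equality in (\ref{index}). The other assertions follow from it and (\ref{Phi}).
\end{proof}

\subsection{The case of a single non-contractible closed geodesic}

\begin{lemma}\label{single}
Suppose that the non-contractible prime closed geodesics of $(M,F)$ form a single orbit $S^1\cdot c$. Then
\begin{equation}\label{count}
\beta_q=\#\{m\in2\N-1\mid i(c^m)=q\},\qquad\forall\, q\ge0,
\end{equation}
and $\hat i(c)=N/(N+1)$.
\end{lemma}

\begin{proof}
Lemmas \ref{lacunary} and \ref{saw} give (\ref{count}). By (\ref{index}) we have $|i(c^m)-m\hat i(c)|\le k$. As the $\beta_q$ are finite, it follows that $\hat i(c)>0$. Summing (\ref{count}) over $q\le Q$ and using Lemma \ref{betti}, we get
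\[
\frac{N+1}{2N}\,Q=\frac{Q}{2\,\hat i(c)}+O(1)\qquad\text{as } Q\to\infty,
\]
which determines $\hat i(c)$.
\end{proof}

\section{A lemma on systems of irrational numbers}

We need the following classical result.

\medskip\noindent
{\bf Kronecker's theorem} (cf. Chapter III of \cite{Cas}). {\it Let $\omega,y\in\R^k$, and suppose that $h\cdot y\in\Z$ for every $h\in\Z^k$ with $h\cdot\omega\in\Z$. Then there are integers $s_\nu\to+\infty$ such that $s_\nu\omega\to y$ in $\R^k/\Z^k$.}

\medskip\noindent
The theorem is often stated without the requirement $s_\nu\to+\infty$. This can always be arranged, because by the pigeonhole principle there are arbitrarily large multiples of $\omega$ arbitrarily close to $\Z^k$.

The next lemma is the heart of the proof. It says that the sequence $\Phi(m\theta)$ contains two long blocks which differ in the middle term and nowhere else.

\begin{lemma}\label{key}
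Let $\theta_1,\dots,\theta_k$ be irrational numbers with $2\sum_j\theta_j\in\Q\setminus\Z$, and let $T,L\in\N$. Then there are integers $m_-,m_+>L$ with $m_\pm\equiv1\pmod T$ such that
\begin{align}
\Phi(m_-\theta)&\ne\Phi(m_+\theta),\label{differ}\\
\Phi\bigl((m_-+l)\theta\bigr)&=\Phi\bigl((m_++l)\theta\bigr)\qquad\text{for all integers $l$ with } 0<|l|\le L.\label{agree}
\end{align}
\end{lemma}

\begin{proof}
Call a point of $\R^k$ {\it regular} if none of its coordinates is an integer. By (\ref{Phi}), near a regular point $\Phi(x)$ equals $-2\sum_jx_j$ plus an integer constant.

\smallskip
{\bf Step 1: A rational line.} Let
\[
A=\{x\in\R^k\mid h\cdot x=h\cdot\theta\ \text{ for all } h\in\Z^k \text{ with } h\cdot\theta\in\Q\}.
\]
This affine subspace contains $\theta$ and is defined by equations with rational coefficients, so its rational points are dense in it. Choose $\xi\in A\cap\Q^k$. Every coordinate of $\theta-\xi$ is non-zero, and hence the same is true of $\xi'-\xi$ for $\xi'\in A\cap\Q^k$ close to $\theta$. Clearing denominators in $\xi'-\xi$, we obtain a line
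\[
x(t)=\xi+tv\in A,\qquad v_1,\dots,v_k\in\Z\setminus\{0\}.
\]
The choice $h=(1,\dots,1)$ shows that $\sum_jx_j(t)=\sum_j\theta_j$ for all $t\in\R$.

\smallskip
{\bf Step 2: A jump.} The point $x(t)$ is regular except when $t$ lies in the locally finite set $S=\bigcup_jv_j^{-1}(\Z-\xi_j)\subset\Q$. On each interval of $\R\setminus S$ the function $\Phi(x(t))$ is constant. Its value lies in $\Z-2\sum_j\theta_j$, and so is not zero. On the other hand, each $v_j$ is a non-zero integer, whence
\begin{equation}\label{mean}
\int_0^1\Phi(x(t))\,dt=\sum_{j=1}^k\int_0^1\bigl(1-2\{\xi_j+tv_j\}\bigr)\,dt=0 .
\end{equation}
Thus the values on these intervals are not all equal, and some $t_0\in S$ separates two adjacent intervals with different values.

Since $x(t_0)\in\Q^k$, the point $x(t_0)+l\theta$ is regular for every integer $l\ne0$, and so $\Phi(x(t)+l\theta)$ is constant for $t$ near $t_0$. Put $x^\pm=x(t_0\pm\epsilon)$ with $\epsilon>0$ small. Then all the points $x^\pm+l\theta$ with $|l|\le L$ are regular, and
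\begin{equation}\label{two}
\Phi(x^-)\ne\Phi(x^+),\qquad \Phi(x^-+l\theta)=\Phi(x^++l\theta)\quad\text{for } 0<|l|\le L .
\end{equation}

\smallskip
{\bf Step 3: Approximation.} If $h\in\Z^k$ and $h\cdot T\theta\in\Z$, then $h\cdot(x^+-\theta)=0$, because $x^+\in A$. So Kronecker's theorem applies to $\omega=T\theta$ and $y=x^+-\theta$. It gives integers $m_\nu=1+Ts_\nu\to+\infty$ with $m_\nu\theta\to x^+$ in $\R^k/\Z^k$. By continuity at regular points,
\[
\Phi\bigl((m_\nu+l)\theta\bigr)\to\Phi(x^++l\theta),\qquad |l|\le L .
\]
As $\sum_j\theta_j$ is rational and $|\Phi|\le k$, formula (\ref{Phi}) shows that $\Phi$ takes only finitely many values on $\Z\theta$. Hence these limits are attained for all large $\nu$. Let $m_+$ be such an $m_\nu>L$, and obtain $m_-$ from $x^-$ in the same way. Then (\ref{two}) becomes (\ref{differ}) and (\ref{agree}).
\end{proof}

\begin{example}
Let $\theta=(\sqrt2,\frac14-\sqrt2)$. We may take $x(t)=(t,\frac14-t)$. Then $\Phi(x(t))$ equals $\frac32$ on $(0,\frac14)$ and $-\frac12$ on $(\frac14,1)$, in agreement with (\ref{mean}), and $t_0=\frac14$ will do.
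\end{example}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. Then the non-contractible prime closed geodesics form a single orbit $S^1\cdot c$. Let $b$, $k$ and $\theta$ be given by Lemma \ref{saw}. By Lemma \ref{single},
\[
\alpha:=\hat i(c)=\frac N{N+1}\in\Bigl[\frac12,1\Bigr),
\]
so that $2\sum_j\theta_j=\alpha-b\in\Q\setminus\Z$. In particular $k\ge1$. Take $m_\pm$ from Lemma \ref{key} with $T=2(N+1)$ and $L=4k$. Both are odd. Put
\[
q_\pm=\alpha m_\pm+\Phi(m_+\theta).
\]
Then $q_+=i(c^{m_+})$, $\ q_+-q_-=\alpha(m_+-m_-)\in2N\Z$, and $q_\pm>\alpha L-k\ge1$. Thus $q_\pm$ are positive integers congruent modulo $2N$, and Lemma \ref{betti} gives
\begin{equation}\label{equal}
\beta_{q_+}=\beta_{q_-}.
\end{equation}

Now we count the odd iterates $c^{m_\pm+l}$ of index $q_\pm$. By (\ref{index}) and (\ref{count}), $\beta_{q_\pm}$ is the number of even integers $l>-m_\pm$ satisfying
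\begin{equation}\label{last}
\alpha l+\Phi\bigl((m_\pm+l)\theta\bigr)=\Phi(m_+\theta).
\end{equation}
Every solution of (\ref{last}) has $|l|\le2k/\alpha\le L$, so the condition $l>-m_\pm$ holds automatically. By (\ref{agree}), the solutions $l\ne0$ are the same for the two signs. The value $l=0$ is a solution for the sign $+$, and by (\ref{differ}) it is not one for the sign $-$. Therefore $\beta_{q_+}=\beta_{q_-}+1$, contrary to (\ref{equal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $F$ be reversible, and suppose that all non-contractible prime closed geodesics are shifts of $c$ or of $c^{-1}$. Reversal of loops preserves $E$ and the index, so by Lemma \ref{saw} all indices in $\Lm_gM$ have the same parity. Reversal fixes no critical orbit, since $d(-t)\equiv d(t+s)$ would imply $\dot d(s/2)=0$. Hence every $\beta_q$ is even by Lemma \ref{lacunary}, whereas $\beta_0=1$.
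\end{proof}

\begin{remark}
The only properties of the compact manifold $M$ used in these proofs are $\pi_1(M)=\Z_2$ and the identity (\ref{series}) for some $N\in\N$. So the argument also covers Case 3 in Section 1.2 of \cite{DLiW}, which is the case treated there by systems of irrational numbers.
\end{remark}

\end{document}
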